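\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\rK{{\rm K}}
\def\ra{\rightarrow}
\DeclareMathOperator{\dlog}{dlog}

\title[Milnor $\rK_2$ and differentials]{Milnor $\rK_2$ and logarithmic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bogomolov and Tschinkel
that recovers embeddings of function fields of dimension $\ge 2$,
in characteristic zero, from the first two Milnor $\rK$-groups.
The embedding is written down as a quotient of logarithmic differentials.
\end{abstract}

\maketitle
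\tableofcontents

\section{Introduction}
\label{sect:introduction}

This paper concerns the passage from maps of multiplicative groups to
maps of fields, a recurring step in birational anabelian geometry.
Bogomolov and Tschinkel \cite{bt-milnor} showed that for function fields of
dimension at least two the missing information about addition is
contained in Milnor's $\rK_2$. Their proof, and its later simplifications,
first recover the lines in the projective space $K^*/k^*$.
Here we give a formula for the map of fields and check directly that it
respects sums and products. The two approaches are compared in
Section~\ref{sect:back}.

We turn to the statements. As in \cite{bt-milnor}, all fields have
characteristic zero. Let $L/l$ be an extension with $l$ algebraically
closed in $L$. Elements of $L^*/l^*$ are said to be algebraically dependent if
their representatives are algebraically dependent over $l$.
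The group $L^*/l^*$ is torsion-free, so that for $f,g\in L^*/l^*$ and
$r=m/n\in\Q$ we may write $g=f^r$ to mean $g^n=f^m$.

\begin{defi}[{\cite[Definition 1]{bt-milnor}}]
An element of $L^*/l^*$ is {\em primitive} if it is not an $n$-th power
for any $n\ge 2$. The field $L$ is {\em geometric} over $l$ if, whenever
$f\in L\setminus l$, the class of $f+\lambda$ is primitive for all but
finitely many $\lambda\in l$.
\end{defi}

\begin{theo}
\label{thm:zero}
Let $K/k$ and $L/l$ be field extensions, with $l$ algebraically closed in $L$,
and let
$$
\psi_1\colon K^*/k^*\ra L^*/l^*
$$
be an injective homomorphism. Suppose that
\begin{enumerate}
\item the image of $\psi_1$ contains two algebraically independent elements;
\item $\psi_1(x)$ and $\psi_1(1-x)$ are algebraically dependent, for every
$x\in K\setminus k$.
\end{enumerate}
Then there is a unique pair, consisting of a field embedding
$\psi\colon K\ra L$ with $\psi^{-1}(l)=k$ and a number $r\in\Q^*$, such that
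$\psi$ induces $\psi_1^r$ on $K^*/k^*$.

If, in addition, $L$ is geometric over $l$ and the image of $\psi_1$ contains a
primitive element, then $r=\pm1$.
\end{theo}

This contains \cite[Theorem 2]{bt-milnor}. There $k$ and $l$ are algebraically
closed, both $K$ and $L$ are geometric, and $\psi_1$ is required to carry
all elements algebraic over any given $k(x)$ into a subfield of transcendence degree
one over $l$, which implies (2). The embedding is given by
\begin{equation}
\label{eqn:formula}
\psi(x)=\frac{\dlog\psi_1(1-x)}{\dlog\psi_1(1-x)-\dlog\psi_1(x)},
\qquad x\in K\setminus k,
\end{equation}
a quotient of two proportional elements of $\Omega^1_{L/l}$.

Recall that $\rK_1^M(K)=K^*$, and that $\rK^M_2(K)$ is the quotient of
$K^*\otimes K^*$ by the relations $x\otimes(1-x)=0$, $x\neq 0,1$.
We write $(x,y)$ for the class of $x\otimes y$, and $\bar{\rK}^M_i(K)$ for
$\rK^M_i(K)$ modulo its infinitely divisible elements. The symbol descends to a pairing
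$$
\bar{\rK}^M_1(K)\otimes\bar{\rK}^M_1(K)\ra\bar{\rK}^M_2(K).
$$
If $K$ is a function field over an algebraically closed field $k$, then
$\bar{\rK}^M_1(K)=K^*/k^*$ (see Lemma~\ref{lemm:symbol}).
From Theorem~\ref{thm:zero} we deduce the main result of \cite{bt-milnor},
Theorem 4 of that paper.

\begin{theo}
\label{thm:main}
Let $K/k$ and $L/l$ be function fields of transcendence degree $\ge 2$
over algebraically closed fields, and let
$$
\psi_i\colon \bar{\rK}^M_i(K)\ra\bar{\rK}^M_i(L),\quad i=1,2,
$$
be homomorphisms with
$$
\psi_2\bigl((x,y)\bigr)=(\psi_1(x),\psi_1(y)),\quad\text{for all } x,y\in K^*/k^*.
$$
Suppose that $\psi_1$ is injective and that its image does not lie in $E^*/l^*$
for any subfield $E\subset L$ of transcendence degree one over $l$.
Then $\psi_1^r$ is induced by a field embedding $\psi\colon K\ra L$,
for some $r\in\Q^*$.

If $\psi_1$ is bijective, then $\psi$ is an isomorphism and $r=\pm1$.
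\end{theo}

The proofs use only textbook facts about differentials, valuations and
function fields.

\section{Background}
\label{sect:back}

The strategy of \cite{bt-milnor} has three parts. First, one determines when an
intersection
\begin{equation}
\label{eqn:intersection}
\overline{k(x/y)}^*\cdot y\ \cap\ \overline{k(p/q)}^*\cdot q,
\qquad p\in\overline{k(x)}^*,\quad q\in\overline{k(y)}^*,
\end{equation}
is nonempty. The answer shows that $\psi_1$ sends each line into a power of a
line. Second, one proves that the exponent is the same for all lines.
Third, one applies the fundamental theorem of projective geometry to the
appropriate power of $\psi_1$. The link with $\rK_2$ is made
through the theorems of Merkurjev--Suslin and Tsen.

The shortest treatment of \eqref{eqn:intersection} known to us is due to
Rovinsky and is recorded in \cite[Proposition 9]{bt-intro}.
He passes to logarithmic differentials, differentiates once more, separates the
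variables, and integrates the resulting differential equations.
The second and third parts of the strategy are unchanged.
This is the work closest to ours, and the idea of using logarithmic
differentials comes from it. An expression of the shape \eqref{eqn:formula}
even occurs in the course of his integration.

Cadoret and Pirutka \cite{cp} refined Rovinsky's argument to handle isomorphisms,
for function fields over perfect fields of any characteristic.
The preprint \cite{oai-p} treats isomorphisms of Milnor $\rK$-groups modulo the
characteristic. It follows the same three parts, and it needs only the
elementary fact that independent elements have a nonzero symbol;
the same will be true here.
For isomorphisms modulo a prime different from the characteristic see
\cite{oai-l}, for rational coefficients see \cite{topaz}, and for noninjective
homomorphisms, which lead to valuations, see \cite{brt}.

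Our proof starts from a different observation. Put
$$
\omega=\dlog\circ\,\psi_1\colon K^*\ra\Omega^1_{L/l}.
$$
Condition (2) of Theorem~\ref{thm:zero} says that $\omega$ already sends the
points of any projective line to collinear points of the {\em affine} space
$\Omega^1_{L/l}$ over $L$. No power has to be taken, since a power only rescales
$\omega$. We define $\psi(x)$ by the position of the origin on the line through
$\omega(x)$ and $\omega(1-x)$. Then the identity $\psi(1-x)=1-\psi(x)$ holds by
symmetry, and $\psi(xy)=\psi(x)\psi(y)$ is the theorem of Menelaus.
Thus the embedding is obtained from linear algebra, with no analysis of
\eqref{eqn:intersection}, no differential equation to solve, and no appeal to
the fundamental theorem of projective geometry.
The exponent $r$ appears only afterwards, as the ratio of $\dlog\circ\,\psi$ to $\omega$.

\section{Functional equations}
\label{sect:funct}

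In this section $k\subset K$ and $L$ are fields, $V$ is a vector space over $L$, and
$$
\omega\colon K^*\ra V
$$
is a homomorphism to the additive group of $V$. We assume that
\begin{enumerate}
\item[(a)] the kernel of $\omega$ is $k^*$;
\item[(b)] the image of $\omega$ contains two linearly independent vectors;
\item[(c)] $\omega(x)$ and $\omega(1-x)$ are proportional, for all $x\in K\setminus k$.
\end{enumerate}
Call $x,y\in K^*$ {\em transversal} if $\omega(x)$ and $\omega(y)$ are linearly
independent. In this case none of $x,y,xy$ lies in $k$.

\begin{lemm}
\label{lemm:const}
A function on $K\setminus k$ that takes equal values at any two transversal
elements is constant.
\end{lemm}

\begin{proof}
If $x,y\in K\setminus k$ are not transversal, then $L\,\omega(x)=L\,\omega(y)$, and
by (b) some $z$ is transversal to both.
\end{proof}

\begin{prop}
\label{prop:funct}
For every $x\in K\setminus k$ the equation
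\begin{equation}
\label{eqn:main}
\psi(x)\,\omega(x)+(1-\psi(x))\,\omega(1-x)=0
\end{equation}
has a unique solution $\psi(x)\in L$. The function $\psi$ extends to a field
embedding $K\ra L$.
\end{prop}

\begin{proof}
None of $x$, $1-x$, $(1-x)/x$ lies in $k$. By (a) and (c), the vectors $\omega(x)$ and
$\omega(1-x)$ are nonzero, distinct and proportional. Hence \eqref{eqn:main} has
a unique solution, this solution is different from $0$ and $1$, and
\begin{equation}
\label{eqn:ratio}
\omega(1-x)=\frac{\psi(x)}{\psi(x)-1}\,\omega(x).
\end{equation}
Exchanging $x$ and $1-x$ in \eqref{eqn:main}, we get by uniqueness
\begin{equation}
\label{eqn:sym}
\psi(1-x)=1-\psi(x),\qquad x\in K\setminus k.
\end{equation}

\medskip
{\em Step 1. If $x,y$ are transversal, then $\psi(xy)=\psi(x)\psi(y)$.}
Put $a=\psi(x)$, $b=\psi(y)$, $c=\psi(xy)$. By \eqref{eqn:ratio}, the points
$$
P=\omega(1-x),\qquad Q=\omega(x(1-y)),\qquad R=\omega(1-xy)
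$$
lie in the plane with basis $\omega(x),\omega(y)$, and have coordinates
$$
\Bigl(\frac{a}{a-1},\,0\Bigr),\qquad
\Bigl(1,\,\frac{b}{b-1}\Bigr),\qquad
\Bigl(\frac{c}{c-1},\,\frac{c}{c-1}\Bigr).
$$
For $w=x(y-1)/(1-x)$ we have $1-w=(1-xy)/(1-x)$. Therefore $Q-P=\omega(w)$ and
$R-P=\omega(1-w)$. Since $P\ne Q$, we have $w\notin k$, and (c) shows that $P,Q,R$
are collinear. This means that
$$
0=\det\begin{pmatrix} a-1 & a & 0\\ b-1 & b-1 & b\\ c-1 & c & c\end{pmatrix}=c-ab.
$$

\medskip
{\em Step 2. Extension to $k$.}
Let $\kappa\in k^*$. For transversal $x,y$, Step 1 gives
$$
\psi(\kappa x)\psi(y)=\psi(\kappa xy)=\psi(x)\psi(\kappa y).
$$
By Lemma~\ref{lemm:const}, the quotient $\psi(\kappa x)/\psi(x)$ does not depend on
$x\in K\setminus k$. We define $\psi(\kappa)\in L^*$ to be this quotient, and put
$\psi(0)=0$. Then $\psi(1)=1$, and
\begin{equation}
\label{eqn:off}
\psi(xz)=\psi(x)\psi(z),\quad\text{for all $x,z\in K^*$ with }
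\omega(z)\notin L\,\omega(x).
\end{equation}

\medskip
{\em Step 3. The map $\psi$ is multiplicative.}
Let $x,y\in K^*$ be not transversal. Then $\omega(x)$ and $\omega(y)$ lie in a
one-dimensional subspace of $V$. Choose $z$ with $\omega(z)$ outside this subspace;
then so is $\omega(yz)$. By \eqref{eqn:off},
$$
\psi(xy)\psi(z)=\psi(xyz)=\psi(x)\psi(yz)=\psi(x)\psi(y)\psi(z),
$$
and we cancel $\psi(z)$.

\medskip
{\em Step 4. The map $\psi$ is additive.}
We show that
\begin{equation}
\label{eqn:add}
\psi(u-v)=\psi(u)-\psi(v),\quad\text{for all } u,v\in K.
\end{equation}
This is trivial if $v=0$ or $u=v$. If $u,v$ are linearly independent over $k$, it
follows on multiplying \eqref{eqn:sym}, for $x=v/u$, by $\psi(u)$.
Finally, if $u\neq v$ span a one-dimensional $k$-subspace of $K$, choose $z\in K$
outside it. The cases already treated cover the pairs $(z-v,z-u)$, $(z,v)$ and
$(z,u)$, so that
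$$
\psi(u-v)=\psi(z-v)-\psi(z-u)=\psi(u)-\psi(v).
$$
Thus $\psi$ is a homomorphism of fields.
\end{proof}

\begin{rema}
Step 1 is the theorem of Menelaus for the triangle with vertices
$0,\omega(x),\omega(xy)$. The auxiliary elements $z$ are a
device familiar from proofs of the fundamental theorem of projective geometry.
In fact, Proposition~\ref{prop:funct} can also be derived from the version of that
theorem for nonsurjective maps \cite{faure}, applied to $x\mapsto[1:\omega(x)]$.
\end{rema}

\section{Reconstruction}
\label{sect:proof}

We now prove Theorem~\ref{thm:zero}. In characteristic zero, elements of $L$ are
algebraically independent over $l$ if and only if their differentials are linearly
independent in $\Omega^1_{L/l}$ (see \cite[Theorem 16.14]{eisenbud}).
Since $l$ is algebraically closed in $L$, it follows that $df=0$ only for $f\in l$,
and that
$$
\dlog\colon L^*/l^*\ra\Omega^1_{L/l},\qquad f\mapsto df/f,
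$$
is an injective homomorphism. Its values are closed forms.
The following fact is classical.

\begin{lemm}
\label{lemm:residue}
Let $f\in L\setminus l$, $g\in L^*$ and $t\in l$. If $\dlog g=t\dlog f$, then $t\in\Q$.
\end{lemm}

\begin{proof}
The elements $f,g$ are algebraically dependent, so $E=l(f,g)$ is the function field
of a curve. The identity holds already in $\Omega^1_{E/l}=E\,df$, since this space injects into
$\Omega^1_{L/l}$. Taking residues at a zero of $f$ on the smooth projective model of $E$,
we obtain ${\rm ord}(g)=t\,{\rm ord}(f)$, with ${\rm ord}(f)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Put $\omega(x)=\dlog\psi_1(x)\in\Omega^1_{L/l}$. The injectivity of $\psi_1$ and
conditions (1), (2) translate into (a), (b), (c) of Section~\ref{sect:funct}.
Let $\psi\colon K\ra L$ be the embedding given by Proposition~\ref{prop:funct}; on
$K\setminus k$ it is the map \eqref{eqn:formula}.

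\medskip
{\em Step 1. If $x\notin k$, then $\psi(x)\notin l$.}
Otherwise, \eqref{eqn:ratio} and Lemma~\ref{lemm:residue} show that
$\psi(x)/(\psi(x)-1)$, and hence $\psi(x)$, is rational. As $\psi$ is injective
and fixes $\Q$, this forces $x\in\Q\subset k$.

\medskip
{\em Step 2. There is an $r\in L^*$ such that}
\begin{equation}
\label{eqn:r}
\dlog\psi(x)=r\,\omega(x),\quad\text{for all } x\in K^*.
\end{equation}
Let $x\notin k$. Applying $d$ to \eqref{eqn:main}, we find
$$
d\psi(x)\wedge\bigl(\omega(x)-\omega(1-x)\bigr)=0.
$$
The second factor is a nonzero multiple of $\omega(x)$, and the first is nonzero by
Step 1. Hence $\dlog\psi(x)=r(x)\,\omega(x)$, for some $r(x)\in L^*$.
For transversal $x,y$, the multiplicativity of $\psi$ gives
$$
r(xy)\bigl(\omega(x)+\omega(y)\bigr)=r(x)\,\omega(x)+r(y)\,\omega(y),
$$
so that $r(x)=r(y)$. By Lemma~\ref{lemm:const}, $r(x)=r$ is independent of $x$.
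Both sides of \eqref{eqn:r} are homomorphisms in $x$, and $K\setminus k$ generates
$K^*$, which proves \eqref{eqn:r}. In particular, $\psi^{-1}(l)=k$, and $\psi$
induces a homomorphism $\bar\psi\colon K^*/k^*\ra L^*/l^*$.

\medskip
{\em Step 3. We have $r\in\Q^*$ and $\bar\psi=\psi_1^r$.}
Applying $d$ to \eqref{eqn:r}, we get $dr\wedge\omega(x)=0$ for all $x$.
By (b), $dr=0$, i.e., $r\in l$. Lemma~\ref{lemm:residue} now gives $r=m/n$, with
coprime integers $m,n$ and $n>0$. Since $\dlog$ is injective, \eqref{eqn:r} says that
$\bar\psi^{\,n}=\psi_1^m$.

For uniqueness, note that any pair $(\psi,r)$ as in the theorem satisfies
\eqref{eqn:r}. The left side of \eqref{eqn:main} then equals
$r^{-1}\bigl(d\psi(x)+d\psi(1-x)\bigr)=0$. This determines $\psi$ on $K\setminus k$,
hence on $K$, and \eqref{eqn:r} determines $r$.

\medskip
{\em Step 4. Under the additional assumptions, $r=\pm1$.}
Choose integers $u,v$ with $um+vn=1$. For $x\in K^*$, the element
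$h=\bar\psi(x)^u\psi_1(x)^v$ satisfies
$$
\psi_1(x)=h^n,\qquad \bar\psi(x)=h^m.
$$
Since some $\psi_1(x)$ is primitive, $n=1$. Now fix $x\notin k$. The infinitely many elements
$\psi(x)+j=\psi(x+j)$, $j\in\Z$, are all $m$-th powers modulo $l^*$.
Since $L$ is geometric, $m=\pm1$.
\end{proof}

\section{Milnor {\rm K}-groups}
\label{sect:milnor}

In this section $l$ is algebraically closed and $L/l$ is finitely generated.
The first lemma is well known; the argument with valuations can be found, for
instance, in \cite[Section 4]{topaz}.

\begin{lemm}
\label{lemm:symbol}
The infinitely divisible elements of $L^*$ are exactly those of $l^*$.
If $f,g\in L^*$ are algebraically independent over $l$, then $(f,g)\neq0$ in
$\bar{\rK}^M_2(L)$.
\end{lemm}

\begin{proof}
Let $t_1,\dots,t_d$ be a transcendence basis of $L/l$. Assigning to a polynomial its
lexicographically least exponent defines a valuation of $l(t_1,\dots,t_d)$ with
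value group $\Z^d$. Extend it to a valuation $\nu$ of the finite extension $L$.
The value group $\Gamma$ of $\nu$ is torsion-free and contains $\Z^d$ with finite index.
Thus $\Gamma$ and $\wedge^2\Gamma$ are free abelian groups, and have no nonzero
infinitely divisible elements.

Every $f\in L\setminus l$ can be taken as $t_1$. Then $\nu(f)\neq0$, and $f$ is not
infinitely divisible. On the other hand, $l^*$ is divisible.

If $a,b\in L^*$ and $a+b=1$, then two of $\nu(a),\nu(b),0$ coincide, so that
$\nu(a)\wedge\nu(b)=0$. Hence $(a,b)\mapsto\nu(a)\wedge\nu(b)$ defines a homomorphism
$\bar{\rK}^M_2(L)\ra\wedge^2\Gamma$. For $t_1=f$ and $t_2=g$ it does not vanish on $(f,g)$.
\end{proof}

The next lemma, noted in \cite{bt-milnor}, is needed only for isomorphisms.

\begin{lemm}
\label{lemm:geom}
The field $L$ is geometric over $l$.
\end{lemm}

\begin{proof}
Let $f\in L\setminus l$. The algebraic closure of $l(f)$ in $L$ is the function field
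of a smooth projective curve $C$. If $f+\lambda\in l^*\cdot h^n$, with $h\in L$ and $n\ge2$, then
$h\in l(C)$, and $-\lambda$ is one of the finitely many branch points of
$f\colon C\ra\P^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemm:symbol}, $\psi_1$ is a homomorphism $K^*/k^*\ra L^*/l^*$.

\medskip
{\em Step 1. The embedding.}
Let $x\in K\setminus k$. Then
$$
(\psi_1(x),\psi_1(1-x))=\psi_2\bigl((x,1-x)\bigr)=0,
$$
so $\psi_1(x)$ and $\psi_1(1-x)$ are algebraically dependent, by
Lemma~\ref{lemm:symbol}. Let $f\in L\setminus l$ represent $\psi_1(x)$, and let $E$ be
the algebraic closure of $l(f)$ in $L$. By assumption, some element of the image of
$\psi_1$ lies outside $E^*/l^*$, i.e., is algebraically independent of $f$.
Theorem~\ref{thm:zero} now provides $\psi$ and $r$.

\medskip
{\em Step 2. Isomorphisms.}
Let $\psi_1$ be bijective. By Lemma~\ref{lemm:geom}, $L$ is geometric over $l$; in
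particular, $L^*/l^*$ has primitive elements. Hence $r=\pm1$. Identifying $K$ with
$\psi(K)$, we have
$$
K\cap l=k,\qquad L^*=l^*\cdot K^*,
$$
and it remains to show that $l=k$.

Fix $x\in K\setminus k$. The field $K\cap l(x)$ is finitely generated over $k$, being
a subextension of $K/k$. It is therefore contained in $l_0(x)$, for a subfield
$l_0\subset l$ finitely generated over $k$. For every $\lambda\in l$ there is a
$\mu\in l^*$ with $\mu x+\mu\lambda\in K$. This polynomial in $x$ lies in $l_0(x)$,
so its coefficients lie in $l_0$, and $\lambda\in l_0$.
Thus $l=l_0$ is finitely generated over $k$. Since $l^*$ is divisible,
Lemma~\ref{lemm:symbol}, applied to $l/k$, gives $l=k$.
\end{proof}

\end{document}
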